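\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[mathcal]{euscript}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frr}{\mathfrak{r}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\DeclareMathOperator{\AAut}{\mathbf{Aut}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tor}{tor}
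\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newenvironment{romanenumerate}
 {\begin{enumerate}\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}}
 {\end{enumerate}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1.}\quad}
\numberwithin{equation}{section}

\begin{document}

\title[Fine gradings and root systems over arbitrary fields]
{Fine gradings and gradings by root systems\\ over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A fine grading with infinite universal group $G$ on a classical simple Lie algebra over an arbitrary field is shown to induce a grading by a (possibly nonreduced) root system with root lattice $G/\tor(G)$. No restriction is placed on the characteristic, on the torsion of $G$ or on the centroid, and the simple root vectors of the grading subalgebra may be prescribed among the homogeneous elements. In characteristic different from $2$, this conclusion forces a simple Lie algebra to be classical.

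The root systems that occur are identified with the relative root systems of isotropic simple algebraic groups.
\end{abstract}

\maketitle

\section{Introduction}

Gradings by abelian groups, studied systematically since \cite{PZ}, and the gradings by root systems of Berman and Moody \cite{BM} were linked by Elduque \cite[Theorem 5.1]{Eld15}. He proved that, over an algebraically closed field of characteristic $0$, a fine grading with infinite universal group on a simple Lie algebra becomes a grading by an irreducible root system once the torsion of the group is factored out. If this root system is $BC_r$, his grading subalgebra has type $B_r$.

Over the same fields, Elduque and Kochetov \cite[\S6]{EK23} extended the theorem to all gradings with nonzero neutral component, by means of their almost fine refinements. Yu \cite{Yu} has parallel results for abelian subgroups of compact Lie groups. For algebraically closed fields of prime characteristic, Kochetov and Yadav \cite{KY} have recently treated the gradings by cyclic groups. Over general fields, the grading given by a maximal split torus, which has no torsion, belongs to the theory of Borel and Tits \cite{BT}. See in particular their Th\'eor\`eme 7.2, as well as \cite{Sel} for characteristic $0$ and \cite{BDS} for rank one in characteristic $\ne2,3$.

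The purpose of this paper is to remove every hypothesis on the ground field. Elduque's theorem will be proved for all classical simple Lie algebras over all fields (Theorem \ref{th:main}). Here ``classical'' includes the exceptional types and all twisted forms, central or not, so in characteristic $0$ every simple Lie algebra is covered. Characteristics $2$ and $3$ are allowed, and so is $p$-torsion in characteristic $p$. Any homogeneous elements of the appropriate weights can serve as simple root vectors, and there is a version for gradings that are not fine (Corollary \ref{co:all}). For $BC_r$, a grading subalgebra of type $C_r$ always exists, and one of type $B_r$ exists in characteristic $\ne 2$. None of this follows by extending scalars, which may destroy fineness and change the root system.

The restrictions that remain are necessary. Type $B_r$ cannot be achieved in characteristic $2$ (Example \ref{ex:two}). Also, a simple Lie algebra that satisfies the conclusion is classical (Theorem \ref{th:converse}), with one case of this converse left undecided: nonreduced root systems in characteristic $2$.

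Sections \ref{se:gradings} and \ref{se:root} set up the two kinds of gradings over an arbitrary field. Section \ref{se:fine} constructs the root system and the subgroups of rank one that replace the Jacobson--Morozov Theorem. The main result is proved in Section \ref{se:main}, and its scope is examined in Section \ref{se:scope}. The last section determines the root systems that occur.

\section{Gradings}\label{se:gradings}

Throughout, \emph{$\FF$ is an arbitrary field of characteristic $p\ge0$}, and all algebras are finite-dimensional. Algebraic groups are affine group schemes. Kernels, centralizers and fixed points are taken in the sense of schemes, and reductive groups are smooth and connected.

We refer to \cite[Chapter 1]{EK13} for refinements, fine gradings and universal groups. The support of a group grading on a simple Lie algebra generates an abelian group. Hence grading groups will be abelian, written additively, and \emph{generated by the support}. A grading $\Gamma\colon\cL=\bigoplus_{g\in G}\cL_g$ is then the same thing as an embedding in $\AAut(\cL)$ of the diagonalizable group $\bD$ with character group $G$. The largest subtorus $\bS$ of $\bD$ is split, and restriction of characters to $\bS$ is the projection $\pi\colon G\to\bar G=G/\tor(G)$. Put
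\begin{equation}\label{eq:Phi}
\cL(\alpha)=\bigoplus_{\pi(g)=\alpha}\cL_g,\qquad \Phi=\pi(\supp\Gamma)\setminus\{0\}.
\end{equation}

Two gradings are \emph{compatible} if the components of each are graded subspaces for the other, that is, if their diagonalizable groups commute. The next definition adapts \cite[\S3]{EK23}, with split tori in place of tori.

\begin{df}
The $G$-grading $\Gamma$ is \emph{almost fine} if every $\ZZ$-grading compatible with $\Gamma$ is induced by a homomorphism $G\to\ZZ$. Equivalently, every split torus of $\AAut(\cL)$ that centralizes $\bD$ lies in $\bS$.
\end{df}

\begin{proposition}\label{pr:almost}
\begin{romanenumerate}
\item A fine grading, realized over its universal group, is almost fine.
\item Let $\Gamma$ be any grading and let $\bS^*$ be a maximal split torus of the centralizer of $\bD$. Then $\bD\bS^*$ defines an almost fine refinement $\Gamma^*$ of $\Gamma$, unique up to automorphisms preserving each component of $\Gamma$.
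\end{romanenumerate}
\end{proposition}

\begin{proof}
A compatible $\ZZ$-grading yields a refinement by a subgroup of $G\times\ZZ$. If $\Gamma$ is fine, this refinement is not proper. So the $\ZZ$-grading is a coarsening of $\Gamma$, and it is induced from the universal group.

In (ii), the group $\bD\bS^*$ is diagonalizable. A split torus centralizing it generates a split torus together with $\bS^*$, and hence lies in $\bS^*$. Uniqueness is the rational conjugacy of maximal split tori \cite[Theorem C.2.3 and Lemma C.4.1]{CGP}.
\end{proof}

Besides the relative root systems and Bruhat decomposition of reductive groups \cite{BT}, two known facts will be needed.

\begin{itemize}
\item[(A)] \cite[A.8.10, A.8.12]{CGP} If a diagonalizable group $\bD$ acts on a smooth affine group $\bN$, then $\bN^{\bD}$ is smooth, with Lie algebra $\Lie(\bN)^{\bD}$. If $\bN$ is reductive, so is $(\bN^{\bD})^\circ$.
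\item[(B)] (Steinberg \cite[Theorem 5.4]{St99}; see also \cite[Theorem C.2.29]{CGP}.) Let $\alpha_1,\dots,\alpha_r$ be linearly independent characters of a split torus $\bS$ in a smooth affine group. For each $i$, let $\bH_i$ be a reductive subgroup with maximal torus $\bS$, roots $\pm\alpha_i$ and root subgroups $\bV_i^{\pm}$. If $\bV_i^+$ commutes with $\bV_j^-$ for all $i\ne j$, then the $\bH_i$ generate a reductive group with maximal torus $\bS$ and simple roots $\alpha_1,\dots,\alpha_r$.
\end{itemize}

\section{Gradings by root systems}\label{se:root}

In small characteristic a Cartan subalgebra need not separate the roots, so we ask for the grading subalgebra to come from a group.

\begin{df}\label{df:root}
Let $\Phi$ be an irreducible root system. Let $\Phi'=\Phi$ if $\Phi$ is reduced, and let $\Phi'$ be its subsystem of type $B_r$ or $C_r$ if $\Phi$ has type $BC_r$. Let $\bH$ be the split simply connected group with root system $\Phi'$ and split maximal torus $\bT$, so that $\Phi$ consists of characters of $\bT$. A Lie algebra $\cL$ is \emph{graded by $\Phi$, with grading subalgebra $\frg$ of type $\Phi'$}, if there are homomorphisms $\rho\colon\bH\to\AAut(\cL)$ and $\iota\colon\Lie(\bH)\to\cL$, the latter with image $\frg$, such that:
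\begin{romanenumerate}
\item $d\rho=\ad\circ\,\iota$, and $\iota$ is injective on each root space;
\item $\cL=\bigoplus_{\alpha\in\Phi\cup\{0\}}\cL(\alpha)$, where $\cL(\alpha)$ is the weight space of $\bT$ of weight $\alpha$;
\item $\cL(0)=\sum_{\alpha\in\Phi}[\cL(\alpha),\cL(-\alpha)]$.
\end{romanenumerate}
\end{df}

Thus $\frg$ is the quotient of a Chevalley algebra by a central ideal. In characteristic $0$ every finite-dimensional module for $\Lie(\bH)$ integrates to $\bH$, and we recover the definitions of \cite{BM,ABG} used in \cite{Eld15}.

A central simple Lie algebra is called \emph{classical} if, over an algebraic closure $\bar\FF$, it is the quotient of a Chevalley algebra by its center. (Such a quotient is simple except for types $A_1$, $B_l$, $C_l$, $F_4$ if $p=2$, and $G_2$ if $p=3$ \cite[2.6]{St61}.) A simple Lie algebra is classical if it is so over its centroid.

The implication (i)$\Rightarrow$(iii) below appears in \cite{KY}. A short proof is included for completeness.

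\begin{proposition}\label{pr:classical}
For a central simple Lie algebra $\cL$, the following are equivalent:
\begin{romanenumerate}
\item $\cL$ is classical;
\item $\AAut(\cL_{\bar\FF})$ has a smooth subgroup whose Lie algebra contains $\ad\cL_{\bar\FF}$;
\item $\AAut(\cL)$ is smooth.
\end{romanenumerate}
In this case $\bA=\AAut(\cL)^\circ$ is absolutely simple and adjoint. The nonzero weights on $\cL_{\bar\FF}$ of a maximal torus of $\bA_{\bar\FF}$ form an irreducible root system $\Psi$. It consists either of all the roots of $\bA$, or of the short roots only. The latter requires $\bA$ to have type $C_l$ or $F_4$ with $p=2$, or $G_2$ with $p=3$. The root subgroups for $\Psi$ generate a simple group with root system $\Psi$.
\end{proposition}

\begin{proof}
Assume $\FF=\bar\FF$. Clearly (iii) implies (ii), and the Chevalley group shows that (i) implies (ii).

\step{1} Let $\bA$ be any connected subgroup as in (ii). We prove (i) and the final assertions for $\bA$.

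The $\bA$-submodules of $\cL$ are ideals, so $\cL$ is faithful and irreducible, and $\bA$ is reductive. Its center acts by a character $\chi$, and $\chi^2=\chi$ because $[\cL,\cL]\neq0$. Hence $\bA$ is a product of adjoint simple groups. The module $\cL\simeq\ad\cL$ embeds in the Lie algebra of one factor, on which the other factors act trivially. So $\bA$ is simple.

The set $\Psi$ is stable under the Weyl group and generates the root lattice, so it consists of all roots or of all short roots. If $\Psi$ were an orthogonal union $\Psi_1\cup\Psi_2$ of nonempty sets, the root spaces for $\Psi_1$ would generate a proper ideal. Thus $\Psi$ is irreducible.

Suppose that $\Psi$ omits the long roots. Irreducibility excludes type $B_l$. A long root is a sum of two short roots with structure constant $\pm2$ ($\pm3$ in $G_2$), which gives the stated value of $p$. Let $\alpha\ne\beta$ belong to a base of $\Psi$. As $(\alpha,\beta)\le0$, the only vector $i\alpha-j\beta$, with $i,j>0$, short enough to be a root is $\alpha-\beta$. The corresponding structure constant vanishes, since $[\cL_\alpha,\cL_{-\beta}]\subseteq\cL_{\alpha-\beta}=0$. So the root subgroups for $\alpha$ and $-\beta$ commute, and (B) gives a simple subgroup with root system $\Psi$.

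In either case the Chevalley algebra of type $\Psi$ maps onto $\cL$, injectively on root spaces. This proves (i).

\step{2} Assume (i), with $p>0$. Let $\Psi$ be the root system of the Chevalley algebra, with long roots of square length $2$, and let $e_\alpha$ and $h_\alpha=[e_\alpha,e_{-\alpha}]$ be as usual. For $p=2$ the algebras of types $G_2$ and $A_3$ are isomorphic \cite{CE}. So we may assume that $p$ is odd or $\Psi$ is simply laced of rank $\ge2$. Then $h_\alpha\ne0$ in $\cL$, and the $e_{\pm\alpha}$ with $\alpha$ simple generate $\cL$. Let $\bT$ be the maximal torus of the adjoint Chevalley group. To get (iii), it suffices to show that every derivation $\partial\neq0$ which is a $\bT$-weight vector, say of weight $\mu$, is tangent to a smooth subgroup of $\AAut(\cL)$.

If $\mu=0$, then $\partial e_\alpha=c_\alpha e_\alpha$ for some scalars $c_\alpha$. It follows that $\partial h_\alpha$ is central, hence zero, and $c_{-\alpha}=-c_\alpha$. So $\partial$ agrees on the generators with an element of $\Lie(\bT)$. If some $\langle\mu,\alpha^\vee\rangle$ is prime to $p$, then $\partial$ is inner, because $\langle\mu,\alpha^\vee\rangle\partial=[\ad h_\alpha,\partial]=-\ad(\partial h_\alpha)$.

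In the remaining case $\mu\ne0$ and $p$ divides every $\langle\mu,\alpha^\vee\rangle$. Write $\mu=\beta+\gamma$ with $\beta,\gamma\in\Psi\cup\{0\}$. We claim that $\beta$ and $\gamma$ are long roots with $(\beta,\gamma)\ge0$. For $p=2$ this holds because $\mu$ cannot be a root. For $p$ odd, take a long root $\delta$ with $(\mu,\delta)>0$, so that $(\mu,\delta)\ge p$. This forces, say, $\beta=\delta$, $(\gamma,\delta)=1$ and $p=3$. Then $3$ divides $\langle\mu,\gamma^\vee\rangle=2+\langle\delta,\gamma^\vee\rangle$, so $\gamma$ is long.

Hence $n=\frac12(\mu,\mu)\ge2$, and for each root $\varepsilon$ the integer $(\varepsilon,\mu)$ has absolute value at most $2\sqrt n<n+1$. So $(\cdot\,,\mu)$ defines a $\ZZ$-grading of $\cL$ with degrees in $[-n,n]$, and $\partial$ has degree $2n$. Therefore $\partial^2=0$ and $[\partial\cL,\partial\cL]=0$, and $t\mapsto1+t\partial$ is a one-parameter group of automorphisms.
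\end{proof}

\section{Fine gradings on classical simple Lie algebras}\label{se:fine}

In this section $\cL$ is central simple and classical, $\bA=\AAut(\cL)^\circ$, and $\Gamma$ is an almost fine grading by an infinite group $G$. We identify $\cL$ with the ideal $\ad\cL$ of $\Der(\cL)=\Lie(\bA)$. The group $\bD$ acts on $\bA$ by conjugation, so $\Der(\cL)$ is $G$-graded too. Let $\tilde\Phi\supseteq\Phi$ be the set of nonzero weights of $\bS$ on $\Der(\cL)$.

Fix $g\in\supp\Gamma$ with $\alpha=\pi(g)\ne0$, and let $\bD_g$ be the kernel of the character $g$. By (A), the group
\[
\bR=(\bA^{\bD_g})^\circ
\]
is reductive, with Lie algebra $\bigoplus_{k\in\ZZ}\frr_k$, where $\frr_k=\Der(\cL)_{kg}$. The quotient $\bD/\bD_g=\Gm$ acts on $\bR$ by automorphisms $\delta_t$, which multiply $\frr_k$ by $t^k$.

Since $\alpha\ne0$, we have $\bD=\bD_g\bS$. So the centralizer of $\bS$ in $\bR$ centralizes $\bD$, and \emph{$\bS$ is a maximal split torus of $\bR$}. The relative root system of $\bR$ contains $\alpha$ and lies in $\ZZ\alpha$, so it is $\{\pm\alpha\}$ or $\{\pm\alpha,\pm2\alpha\}$.

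Let $m\in\bR(\FF)$ represent the nontrivial element of the relative Weyl group. The map $d\mapsto dmd^{-1}m^{-1}$ is a homomorphism $\bD\to\bS$, trivial on $\bD_g$ and independent of the representative $m$. Hence it equals $\alpha^\vee\circ g$ for a cocharacter $\alpha^\vee$ of $\bS$. This gives
\begin{equation}\label{eq:m}
\delta_t(m)=\alpha^\vee(t)m,\qquad m^{-1}\cL_h=\cL_{h-\langle\pi(h),\alpha^\vee\rangle g}\quad\text{for all }h\in G.
\end{equation}
As $m$ interchanges $\alpha$ and $-\alpha$, we have $\langle\alpha,\alpha^\vee\rangle=2$.

\begin{theorem}\label{th:system}
The set $\Phi$ is an irreducible (possibly nonreduced) root system in $\RR\otimes\bar G$, with root lattice $\bar G$. The coroot of $\alpha$ is $\alpha^\vee$.
\end{theorem}

\begin{proof}
The finite set $\Phi$ generates $\bar G$. By \eqref{eq:m} it is stable under the reflections $\beta\mapsto\beta-\langle\beta,\alpha^\vee\rangle\alpha$, and the numbers $\langle\beta,\alpha^\vee\rangle$ are integers. So it is a root system. If it were an orthogonal union $\Phi_1\cup\Phi_2$ of nonempty sets, the $\cL(\alpha)$ with $\alpha\in\Phi_1$ would generate a proper ideal.
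\end{proof}

The next result takes the place of the Jacobson--Morozov Theorem.

\begin{proposition}\label{pr:rankone}
Let $0\ne X\in\cL_g$, and assume that $p\ne2$ or $2\alpha\notin\tilde\Phi$. Then $\bR$ has a reductive subgroup $\bH_X$ with maximal torus $\bS$, roots $\pm\alpha$ and coroots $\pm\alpha^\vee$, whose root space for $\alpha$ is $\FF X$.
\end{proposition}

\begin{proof}
Let $\bU^\pm$ be the relative root groups of $\bR$, with Lie algebras $\frr_{\pm1}\oplus\frr_{\pm2}$. By hypothesis, $p\neq2$ or $\frr_{\pm2}=0$.

\step{1} The action $\delta$ contracts the smooth group $\bU^+$ to the identity. So its coordinate ring is a graded polynomial ring, and there is a $\delta$-equivariant isomorphism of varieties $\bU^+\simeq\frr_1\oplus\frr_2$ whose differential is the identity. By homogeneity, the group law reads
\[
(v,z)(v',z')=\bigl(v+v',\,z+z'+b(v,v')\bigr),
\]
with $b$ bilinear. If $p\ne2$, we replace the coordinate $z$ by $z-\frac12b(v,v)$. So we may assume in all cases that $b$ is alternating. Choose such coordinates on $\bU^-$ too. Then $x(t)=(tX,0)$ is a one-parameter subgroup of $\bU^+$.

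The element $u=x(1)$ is not in the minimal parabolic subgroup containing $\bS\bU^-$. Hence the Bruhat decomposition gives a unique expression
\begin{equation}\label{eq:bruhat}
u=u'mu'',\qquad u',u''\in\bU^-(\FF),
\end{equation}
with $m\in\bR(\FF)$ representing the nontrivial element of the Weyl group. Write $u'=(Y,Z)$, with $Y\in\frr_{-1}$ and $Z\in\frr_{-2}$.

\step{2} We claim that $Z=0$. Applying $\delta_t$ to \eqref{eq:bruhat} gives $x(t)=\delta_t(u')\alpha^\vee(t)m\,\delta_t(u'')$, and therefore
\[
u'^{-1}x(t-1)u'=\bigl(u'^{-1}\delta_t(u')\bigr)\;\alpha^\vee(t)\;\bigl(m\,\delta_t(u'')u''^{-1}m^{-1}\bigr).
\]
The three factors on the right lie in $\bU^-$, $\bS$ and $\bU^+$, and they are trivial at $t=1$. The first one is $\bigl((t^{-1}-1)Y,(t^{-2}-1)Z\bigr)$. Differentiating at $t=1$, we see that the component of $\Ad(u'^{-1})X$ in $\frr_{-2}$ is $-2Z$. On the other hand $\Ad(u)X=X$, so
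\[
\Ad(u'^{-1})X=\Ad(mu'')X\in\Ad(m)\Bigl(\bigoplus_{k\le1}\frr_k\Bigr)=\bigoplus_{k\ge-1}\frr_k .
\]
Hence $2Z=0$, and $Z=0$.

\step{3} Put $y(t)=(tY,0)$. Since $u^{-1}=\delta_{-1}(u)$, we have
\[
u''^{-1}m^{-1}u'^{-1}=y(-1)\,\alpha^\vee(-1)m\,\delta_{-1}(u'').
\]
By uniqueness, $u''=y(1)=u'$ and $m^2\in\bS(\FF)$. Thus $x(1)=y(1)\,m\,y(1)$, and $Y\ne0$ because $m\notin\bU^+$. Rewrite this equation as
\[
y(1)=x(1)\,m^{-1}\,\bigl(m\,y(-1)\,m^{-1}\bigr).
\]
This is the decomposition \eqref{eq:bruhat} for $y(1)$, with the roles of $\bU^+$ and $\bU^-$ interchanged. By what has just been proved, its two outer factors coincide: $m\,y(-1)\,m^{-1}=x(1)$.

\step{4} Let $\bV^+$ and $\bV^-$ be the images of $x$ and $y$. They are the closures of the $\bS$-orbits of $x(1)$ and $y(-1)$, so $m\bV^-m^{-1}=\bV^+$. Let $\bH_X$ be the smooth connected subgroup generated by $\bS$, $\bV^+$ and $\bV^-$. It contains $m$.

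Let $B$ be the group of $\bar\FF$-points of $\bS\bV^-$. For $t\ne0$ we have $x(t)=\delta_t(u)\in BmB$, so $mBm=(\bS\bV^+)(\bar\FF)\subseteq B\cup BmB$. It follows that $B\cup BmB$ is a group, equal to $\bH_X(\bar\FF)$. Hence $\dim\bH_X\le\dim\bS+2$.

The group $\bH_X$ is not solvable, since $m$ normalizes $\bS$ without centralizing it. So its reductive quotient over $\bar\FF$ has dimension at least $\dim\bS+2$. We conclude that $\bH_X$ is reductive, with maximal torus $\bS$ and root subgroups $\bV^\pm$. Its coroots are read off from \eqref{eq:m}.
\end{proof}

We now compare $\tilde\Phi$ with an ordinary relative root system. For finite grading groups of order prime to $p$, this comparison is part of the theory of loop torsors of Gille and Pianzola \cite[\S7]{GP}, \cite{Gil}. We follow their fixed point method, in the form given by Koll\'ar and Szab\'o \cite{KS}, which also allows $p$-torsion.

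\begin{proposition}\label{pr:tits}
There are a purely transcendental extension $\KK$ of $\FF$ and a $\KK$-form $\bA'$ of $\bA$ having $\bS_\KK$ as a maximal split torus, such that the pairs $(\bA',\bS_\KK)$ and $(\bA,\bS)$ become isomorphic over an extension of $\KK$. In particular, $\tilde\Phi$ is the relative root system of $\bA'$.
\end{proposition}

\begin{proof}
A choice of $n$ generators of $G$ embeds $\bD$ in $\Gm^n$, and $\Gm^n/\bD$ is a split torus. Let $\KK$ be its function field, and let $P$ be the generic fiber of $\Gm^n\to\Gm^n/\bD$. This is a $\bD$-torsor over $\KK$, and an integral scheme with function field $\FF(t_1,\dots,t_n)$.

Let $\bM$ be the centralizer of $\bS$ in $\bA$, and let $\bA'$ and $\bM'$ be the twists of $\bA$ and $\bM$ by $P$. As $\bD$ fixes $\bS$, the torus $\bS_\KK$ lies in $\bA'$, with centralizer $\bM'$. We must show that every cocharacter $\lambda$ of $\bM'$ over $\KK$ takes values in $\bS_\KK$.

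\step{1} Suppose that $\lambda$ is central. It corresponds to an equivariant morphism from $P$ to the \'etale $\FF$-scheme of cocharacters of the radical of $\bM$. Since $\FF$ is algebraically closed in $\FF(t_1,\dots,t_n)$, this morphism is constant, and its value is an $\FF$-point fixed by $\bD$. As $\Gamma$ is almost fine, this point is a cocharacter of $\bS$.

\step{2} Suppose that $\lambda$ is not central. Then $\bM'$ has a proper parabolic $\KK$-subgroup. This gives a $\bD$-equivariant rational map $f$ from affine $n$-space to the projective $\FF$-scheme of proper parabolic subgroups of $\bM$.

By properness, $f$ restricts to a rational map on the hyperplane $t_n=0$. The restriction is equivariant: the identity $f(dv)=df(v)$ holds wherever both sides are defined, and this locus meets $\bD\times\{t_n=0\}$ in a schematically dense open subset. After $n$ such steps we reach the origin. We obtain a proper parabolic $\FF$-subgroup $\bQ$ of $\bM$ that is stable under $\bD$.

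\step{3} Let $\bU$ be the unipotent radical of $\bQ$. The sum of the coroots of the roots in $\bU$ is a central cocharacter $\nu$ of $\bQ/\bU$. Being canonical, it is defined over $\FF$ and fixed by $\bD$. It pairs positively with the determinant of the action on $\Lie(\bU)$.

Let $\bN$ be the preimage in $\bQ$ of the image of $\nu$. By (A), $\bN^{\bD}$ is smooth and its Lie algebra maps onto $\Lie(\bN/\bU)$. So a maximal $\FF$-torus of $\bN^{\bD}$ maps isomorphically onto the split torus $\bN/\bU$. This torus is split and centralizes $\bD$, so it lies in $\bS$ and is central in $\bM$. But it acts nontrivially on $\Lie(\bU)$, a contradiction.
\end{proof}

\begin{corollary}\label{co:dichotomy}
Either $\Phi=\tilde\Phi$, or $\bS$ is a maximal torus of $\bA$ and $\Phi$ is the root system $\Psi$ of Proposition \ref{pr:classical}.
\end{corollary}

\begin{proof}
We may assume that $\Psi$ consists only of the short roots of $\bA$, which has type $C_l$, $F_4$ or $G_2$, and that $\bA'$ is not split. It suffices to show that every relative root of $\bA'$ is the restriction of a short root. We use Tits' classification \cite[Table II]{Tits}.

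An isotropic group of type $G_2$ is split. A nonsplit isotropic group of type $F_4$ has relative roots $\pm\alpha,\pm2\alpha$, with $\alpha_4$ as its only distinguished simple root (Bourbaki's numbering). The short roots $\alpha_4$ and $\alpha_1+2\alpha_2+3\alpha_3+2\alpha_4$ restrict to $\alpha$ and $2\alpha$.

In type $C_l$ the distinguished vertices are $d,2d,\dots,rd$, with $d\ge2$. So the first $rd$ coordinates $\varepsilon_a$ fall into blocks of length $d$, on which the restriction is constant, and the others restrict to $0$. A long root $\pm2\varepsilon_a$ with nonzero restriction then restricts like the short root $\pm(\varepsilon_a+\varepsilon_b)$, for $b\ne a$ in the same block.
\end{proof}

\section{The main result}\label{se:main}

We first deal with the centroid $\EE$ of a simple $G$-graded Lie algebra $\cL$. It is a $G$-graded field, so its support $N$ is a finite subgroup of $G$, and each $\EE_n$, $n\in N$, has dimension one over the subfield $\EE_0$. The following lemma is a version of Elduque's description of graded-simple algebras as cocycle twisted loop algebras \cite{Eld19}.

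\begin{lemma}\label{le:centroid}
Assume $\EE_0=\FF$, and let $\tilde G$ be a torsion-free subgroup of $G$. Put $C=G/\tilde G$, which contains a copy of $N$, and write $[g]$ for the class of $g$ in $C$. There are a commutative associative $C$-graded algebra $\cB\supseteq\EE$ with one-dimensional components, and a central simple $G/N$-graded Lie algebra $\cL'$, such that
\begin{equation}\label{eq:loop}
\cL\otimes_\EE\cB=\cL'\otimes_\FF\cB,\qquad \cL_g=\cL'_{g+N}\otimes\cB_{[g]}\quad\text{for all }g\in G .
\end{equation}
If $\cL$ is classical, so is $\cL'$. If the grading on $\cL$ is almost fine, so is that on $\cL'$. The two gradings have the same $\bar G$ and the same $\Phi$.
\end{lemma}

\begin{proof}
The nonzero homogeneous elements of $\EE$ form an abelian extension of $N$ by $\FF^\times$. The map $\Ext^1_\ZZ(C,\FF^\times)\to\Ext^1_\ZZ(N,\FF^\times)$ is onto, so $\EE$ extends to a commutative twisted group algebra $\cB$ of $C$. (Here $\cB$ is allowed to be infinite-dimensional.)

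Grade $\cL\otimes_\EE\cB$ by the total degree in $C$, and let $\cL'$ be the neutral component. Since $\cB$ has a unit in each degree, $\cL\otimes_\EE\cB=\cL'\otimes_\FF\cB$. The $G/N$-grading of $\cL$ is $\EE$-linear, so it passes to $\cL'$, with $\cL'_{g+N}=\cL_g\otimes\cB_{-[g]}$. This proves \eqref{eq:loop}.

Over a residue field of $\cB$, the $\FF$-algebra $\cL'$ and the $\EE$-algebra $\cL$ become isomorphic. So $\cL'$ is central simple, and it is classical if $\cL$ is. By \eqref{eq:loop}, a compatible $\ZZ$-grading of $\cL'$ induces one on $\cL$. The remaining assertions follow because $N\subseteq\tor(G)$.
\end{proof}

\begin{theorem}\label{th:main}
Let $\cL$ be a classical simple Lie algebra over an arbitrary field $\FF$. Let $\Gamma$ be a fine grading on $\cL$ with infinite universal group $G$ or, more generally, an almost fine grading by an infinite group $G$. Let $\Phi$ and $\cL(\alpha)$ be as in \eqref{eq:Phi}. Then:
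\begin{romanenumerate}
\item $\Phi$ is an irreducible (possibly nonreduced) root system, with root lattice $G/\tor(G)$.
\item Let $\Phi'=\Phi$ if $\Phi$ is reduced. If $\Phi$ has type $BC_r$, let $\Phi'$ be its subsystem of type $C_r$ or, provided that $p\ne2$, that of type $B_r$. Choose any base $\alpha_1,\dots,\alpha_r$ of $\Phi'$ and any nonzero $\Gamma$-homogeneous elements $X_i\in\cL(\alpha_i)$. Then the decomposition $\cL=\bigoplus_\alpha\cL(\alpha)$ is a grading by the root system $\Phi$, with a grading subalgebra of type $\Phi'$ that is $\Gamma$-graded and has $X_1,\dots,X_r$ as simple root vectors.
\end{romanenumerate}
\end{theorem}

\begin{proof}
Assume first that $\cL$ is central. Then (i) is Theorem \ref{th:system}. For (ii), put $g_i=\deg X_i$ and $\tilde G=\bigoplus_i\ZZ g_i$. Note that $\pi$ is injective on $\tilde G$.

\step{1} By Corollary \ref{co:dichotomy}, either $\tilde\Phi=\Phi$ or $\tilde\Phi$ is reduced. So the choice of $\Phi'$ ensures that Proposition \ref{pr:rankone} applies to each $X_i$. Let $\bV_i^\pm$ be the root subgroups of $\bH_{X_i}$. We claim that $\bV_i^+$ and $\bV_j^-$ commute for $i\ne j$.

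If $\bS$ is a maximal torus of $\bA$, these are the root subgroups for $\alpha_i$ and $-\alpha_j$ in the simple group with root system $\Psi$ of Proposition \ref{pr:classical}, and the claim is clear.

Otherwise $\tilde\Phi=\Phi$. Over $\bar\FF$, take a maximal torus of $\bA$ containing $\bS$. The group $\bV_i^+$ centralizes the largest subtorus of $\ker\alpha_i$ and is contracted by $\alpha_i^\vee$. So it lies in the group generated by the root subgroups whose roots restrict to positive multiples of $\alpha_i$. The same holds for $\bV_j^-$ and $-\alpha_j$. The $\alpha_k$ are positive multiples of the elements of a base of $\Phi$, so no vector $a\alpha_i-b\alpha_j$ with $a,b>0$ belongs to $\tilde\Phi\cup\{0\}$. The claim now follows from Chevalley's commutator formula.

\step{2} By (B), the $\bH_{X_i}$ generate a reductive group with maximal torus $\bS$, simple roots $\alpha_i$ and simple coroots $\alpha_i^\vee$. It is split semisimple, as $\dim\bS=r$, and its root system is $\Phi'$. Let $\rho\colon\bH\to\bA$ be its simply connected cover, and choose Chevalley generators $e_i,f_i$ of $\Lie(\bH)$ with $d\rho(e_i)=X_i$.

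Each root space of $\Lie(\bH)$ is conjugate under $\bH(\FF)$ to some $\FF e_i$, and the $[e_i,f_i]$ span $\Lie(\bT)$. Since $\cL$ is an $\bA$-stable subalgebra of $\Lie(\bA)$, the map $\iota=d\rho$ takes values in $\cL$. It is injective on root spaces, and the weight spaces of $\bT$ are the $\cL(\alpha)$. Condition (iii) of Definition \ref{df:root} holds because the $\cL(\alpha)$ with $\alpha\ne0$ generate a nonzero ideal.

Finally, $\rho(\bH)$ centralizes $\bigcap_i\bD_{g_i}$. In other words, $\bH$ preserves each component of the induced $G/\tilde G$-grading, and $\frg=\iota(\Lie(\bH))\subseteq\bigoplus_{g\in\tilde G}\cL_g$. As $\pi$ is injective on $\tilde G$, the weight spaces of $\frg$ are $\Gamma$-homogeneous. This completes the central case.

\step{3} In general, $\Gamma$ is also an almost fine grading of $\cL$ over $\EE_0$, and an $\EE_0$-linear action of $\bH_{\EE_0}$ restricts to an $\FF$-linear action of $\bH$. So we may assume that $\EE_0=\FF$. Lemma \ref{le:centroid}, with $\tilde G=0$, gives (i).

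For (ii), apply the lemma again with $\tilde G=\bigoplus_i\ZZ g_i$. Then $\cL_g=\cL'_{g+N}$ for $g\in\tilde G$, and in particular $X_i\in\cL'$. Steps 1 and 2 give an action of $\bH$ on $\cL'$ that preserves the components $\cL'_{(c)}$ of the induced grading by $C/N$, where $(c)$ is the class of $c\in C$. By \eqref{eq:loop},
\[
\cL=\bigoplus_{c\in C}\cL'_{(c)}\otimes\cB_c\subseteq\cL'\otimes\cB .
\]
So the $\cB$-linear extension of this action preserves $\cL$. Its differential is $\ad\circ\,\iota$, where $\iota$ takes values in $\cL'_{(0)}=\bigoplus_{g\in\tilde G}\cL_g$, and its weight spaces are the $\cL(\alpha)$. The conclusion follows as in Step 2.
\end{proof}

Applying the theorem to the refinement $\Gamma^*$ of Proposition \ref{pr:almost}, we obtain the extension of \cite[\S6]{EK23} to arbitrary fields.

\begin{corollary}\label{co:all}
Let $\Gamma$ be any group grading on a classical simple Lie algebra $\cL$ over any field, and suppose that some nontrivial $\ZZ$-grading is compatible with $\Gamma$. Then $\cL$ has a grading by an irreducible root system whose components and grading subalgebra are $\Gamma$-graded, and whose components are the weight spaces of a maximal split torus centralizing $\bD$. This decomposition is unique up to automorphisms preserving each component of $\Gamma$. \qed
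\end{corollary}

\section{The scope of the main result}\label{se:scope}

The hypothesis that $\cL$ be classical cannot be dropped.

\begin{theorem}\label{th:converse}
Let $\cL$ be a simple Lie algebra over $\FF$, graded by an infinite group $G$, and let $\Phi$ be as in \eqref{eq:Phi}.
\begin{romanenumerate}
\item If both conclusions of Theorem \ref{th:main} hold, and $p\ne2$ or $\Phi$ is reduced, then $\cL$ is classical.
\item If $p\ne2,3$ and $\Phi$ is a root system, then $\cL$ is classical.
\end{romanenumerate}
\end{theorem}

\begin{proof}
The centroid $\EE$ has degree $0$ for the $\bar G$-grading, since its support in $G$ is finite.

For (i), take as $\Phi'$ the set of indivisible roots. For any action of $\bH$ provided by Theorem \ref{th:main}(ii), the torus $\bT$ acts trivially on $\EE$. Hence so does $\bH$, as no proper normal subgroup contains $\bT$. So we get a homomorphism $\bH_\EE\to\AAut_\EE(\cL)$.

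Let $\bA$ be the reduced subgroup of $\AAut(\cL\otimes_\EE\bar\EE)$. Every $\alpha\in\Phi'$ belongs to a base, and the $X_i$ are arbitrary, so $\ad\cL(\alpha)\subseteq\Lie(\bA)$ for all $\alpha\in\Phi'$. The subalgebra generated by these $\cL(\alpha)$ is normalized by $\cL(0)$. In type $BC_r$ it is also normalized by the $\cL(\beta)$ with $\beta$ divisible, because $\beta+\alpha\in\Phi\cup\{0\}$ and $\alpha\in\Phi'$ imply $\beta+\alpha\in\Phi'$. So it is an ideal, and equals $\cL$. Now Proposition \ref{pr:classical} applies.

For (ii), let $\delta$ be a root of maximal length in an irreducible component of $\Phi$. Then $\langle\,\cdot\,,\delta^\vee\rangle$ defines a nontrivial $\EE$-linear $\ZZ$-grading with degrees in $[-2,2]$. By a theorem of Stavrova \cite[Theorem 1.1]{Sta}, a central simple Lie algebra of characteristic $\ne2,3$ with such a grading is classical.
\end{proof}

Part (i) uses no classification of simple Lie algebras. Part (ii) depends, through \cite{Sta}, on the classification in characteristic $5$. Nothing is claimed for $p=2$ and $\Phi$ nonreduced.

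The restriction on the type $B_r$ is also necessary, in every rank.

\begin{example}\label{ex:two}
Let $p=2$, and let $\FF'/\FF$ be a separable quadratic extension. Let $\cL$ be the special unitary Lie algebra of a hermitian form of dimension $2r+1$ and Witt index $r\geq1$. It is a form of the simple algebra $\mathfrak{sl}_{2r+1}$, and $\bA$ is the quasi-split projective unitary group. A maximal split torus $\bS$ defines a grading $\Gamma$ by $\ZZ^r$, with $\Phi$ of type $BC_r$.

\emph{This grading is fine, with universal group $\ZZ^r$.} Indeed, let $\bD'\supseteq\bS$ be a diagonalizable subgroup of $\AAut(\cL)$. The constant group of order $2$ is not diagonalizable in characteristic $2$, so $\bD'\subseteq\bA$. Hence $\bD'$ lies in the centralizer of $\bS$ in $\bA$, which is a maximal torus. The characters of $\bD'$ are Galois invariant, so Galois conjugate simple roots agree on $\bD'$. These conditions define $\bS$, so $\bD'=\bS$.

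\emph{There is no grading subalgebra of type $B_r$.} Suppose there were one, and let $\alpha$ be a short root. The coroot $\alpha^\vee$ takes even values on $\Phi$, so $\iota([e_\alpha,e_{-\alpha}])$ is central in $\cL$, hence zero. Thus $[X,Y]=0$ for some nonzero $X\in\cL(\alpha)$ and $Y\in\cL(-\alpha)$. Over $\FF'$, for a suitable $\alpha$, we have
\[
X=aE_{r,r+1}+bE_{r+1,r+2},\qquad Y=cE_{r+1,r}+dE_{r+2,r+1}.
\]
Here $abcd\ne0$, because the Galois group interchanges the two root spaces in each sum. The $(r,r)$ entry of $[X,Y]$ is then $ac\neq0$, a contradiction.

Note also that $\dim\cL_0=2r$, and that $\Gamma$ is not fine over $\FF'$. So the equality of $\dim\cL_0$ with the free rank of the universal group \cite[Proposition 4.1]{Eld15} does not survive over general fields.
\end{example}

\section{Applications}

The results of Section \ref{se:fine} tell exactly which root systems come from fine gradings.

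\begin{theorem}\label{th:list}
Let $\cL$ be a central simple classical Lie algebra over $\FF$, and put $\bA=\AAut(\cL)^\circ$. Assume that the system $\Psi$ of Proposition \ref{pr:classical} consists of all the roots of $\bA$, as is always the case for $p\ne2,3$.
\begin{romanenumerate}
\item The root system of any almost fine grading on $\cL$ by an infinite group is the relative root system of a form of $\bA$ over a purely transcendental extension of $\FF$.
\item If $\bA$ is isotropic, its relative root system is the root system of a fine grading on $\cL$.
\end{romanenumerate}
\end{theorem}

\begin{proof}
Under the hypothesis, $\Phi=\tilde\Phi$ for every grading. So (i) is Proposition \ref{pr:tits}. For (ii), take a fine refinement of the grading defined by a maximal split torus of $\bA$. The torus $\bS$ of this refinement is split and contains the given torus, so the two coincide.
\end{proof}

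Thus, as the field ranges over all fields of a given characteristic, fine gradings and isotropic groups produce the same root systems. For the exceptional types $\Psi$ the hypothesis of Theorem \ref{th:list} holds, and Lemma \ref{le:centroid} removes the assumption that $\cL$ is central. Tits' classification \cite[Table II]{Tits} then gives the following.

\begin{corollary}
Let $\cL$ be a classical simple Lie algebra of exceptional type over any field, with $p\ne2$ for $F_4$ and $p\ne2,3$ for $G_2$. The free rank of the universal group of a fine grading on $\cL$, and its root system when this rank is positive, appear in Table \ref{ta:list}. \qed
\end{corollary}

\begin{table}[h!]
\begin{tabular}{|c|l|l|}
\hline
Lie algebra & Root system & Free rank\\
\hline\hline
$G_2$ & $G_2$ & $0,2$\\ \hline
$F_4$ & $BC_1$, $F_4$ & $0,1,4$\\ \hline
$E_6$ & $BC_1$, $A_2$, $BC_2$, $G_2$, $F_4$, $E_6$ & $0,1,2,4,6$\\ \hline
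$E_7$ & $A_1$, $BC_1$, $BC_2$, $C_3$, $F_4$, $E_7$ & $0,1,2,3,4,7$\\ \hline
$E_8$ & $BC_1$, $BC_2$, $G_2$, $F_4$, $E_8$ & $0,1,2,4,8$\\ \hline
\end{tabular}
\medskip
\caption{Root systems of fine gradings over arbitrary fields.}\label{ta:list}
\end{table}

In particular, over no field do the gradings of $F_4$ and $E_7$ by the root system $G_2$, listed in \cite[Table 1]{Eld15}, come from a fine grading, and $G_2$ has no fine grading of free rank one. For $F_4$ and $G_2$ over algebraically closed fields of characteristic $0$, these exclusions were obtained in \cite[\S7]{Eld15} by separate arguments with coordinate algebras.

\end{document}
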